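\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Exe}[Def]{Example}
\newtheorem{Obs}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Teo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cinf}{\mathcal{C}^{\infty}}
\newcommand{\Com}{\mathcal{C}^{\omega}}
\newcommand{\hypo}{\mathfrak{h}}
\newcommand{\transp}[1]{{}^{\mathrm t}\!#1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

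\title{Independence of smooth, Gevrey and analytic hypoellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a linear differential operator $P$ with real-analytic coefficients, let
$S(P)\subset[1,\infty]$ be the set of orders $s$ for which $P$ is
Gevrey-hypoelliptic, where $s=1$ is the analytic case and $s=\infty$ the smooth
one. We prove that every countable union of closed subsets of $[1,\infty]$ is of
this form, within a single one-parameter family of scalar operators with real
polynomial coefficients and fixed principal symbol. In particular, an operator
can be hypoelliptic and analytic-hypoelliptic and yet fail to be hypoelliptic in
every Gevrey class in between. For locally solvable operators we determine all
the possible sets $S(P)$. We also show that no Denjoy--Carleman class contains
the null solutions of all hypoelliptic operators with polynomial coefficients.
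\end{abstract}

\maketitle

\section{Introduction}

An operator with real-analytic coefficients can be tested for hypoellipticity in
each Gevrey class $G^s$, $1\le s\le\infty$, where $G^1=\Com$ and
$G^\infty=\Cinf$. De Lessa Victor and Ragognette \cite{LR} placed these notions
in a common framework. They asked which of them imply which others, and what
role local solvability plays, and they obtained answers for several classes of
operators. Here we consider general operators. Denote by $S(P)$ the set of all
$s\in[1,\infty]$ for which $P$ is $G^s$-hypoelliptic. The basic questions are
then the following:
\begin{itemize}
\item Must a hypoelliptic operator be, near each point, Gevrey-hypoelliptic of
some finite order?
\item Does hypoellipticity in two classes imply hypoellipticity in the classes
between them? Does it pass to the limit in $s$?
\item Which sets occur as $S(P)$, and which occur when $P$ is locally solvable?
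\end{itemize}

The classical theory suggests that $S(P)$ is a simple set. For constant
coefficients it is empty or of the form $[s_0,\infty]$, with $s_0$ finite and
rational \cite[Section 11.4]{Hor}. For sums of squares satisfying H\"ormander's
condition it locally contains such an interval, by a theorem of Derridj and
Zuily \cite{DZ}. The endpoint has been studied for many models, see for instance
\cite{Chr,BT,BM}. M\'etivier \cite{Met} proved that if $P$ is solvable in $L^2$,
then $s\in S(P)$ implies $[s,\infty]\subset S(P)$, and Cordaro and F\"urd\"os
\cite{CF} extended this to Denjoy--Carleman classes. Without solvability,
\=Okaji \cite{Oka} found operators for which $S(P)$ is a bounded interval
starting at $1$. In all the earlier examples of scalar operators that we know
of, $S(P)$ is an interval, and hypoellipticity comes locally with
Gevrey-hypoellipticity of some finite order.

We show that neither pattern holds in general. Our main result,
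Theorem~\ref{main}, provides an explicit family $P_\gamma$, $\gamma>0$, of
operators on $\R^5$ with real polynomial coefficients, such that
\begin{itemize}
\item \emph{for every $F_\sigma$ subset $S$ of $[1,\infty]$ there is a dense set
of parameters $\gamma$ for which $S(P_\gamma)=S$ on every neighborhood of the
origin.}
\end{itemize}
Thus $S(P)$ can be $\{1,\infty\}$, any single point, the complement of any
single point, a Cantor set, or the set of rational orders. The conclusion does
not depend on the space from which one starts. For $s\in S$ the regularity holds
for all hyperfunctions, while for finite $s\notin S$ it fails for a function
which is Gevrey of every order larger than $s$.

The paper is arranged as follows. In Section~\ref{sec2} we introduce a class of
operators whose principal part is a power of the Grushin operator. A Hermite
expansion reduces them to first-order ordinary differential equations in the
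frequency variable. In Section~\ref{sec3} we prove that a sign condition on
these equations implies hypoellipticity on every open set.

Section~\ref{sec4} deals with locally solvable operators. We exhibit a family
$L_\alpha$ on $\R^3$ which is hypoelliptic for every irrational $\alpha>0$, and
we characterize its $G^s$-hypoellipticity by a Diophantine inequality
(Theorem~\ref{Lalpha}). This has two consequences:
\begin{itemize}
\item the sets $S(P)$ of locally solvable operators are exactly $\emptyset$,
$[s_0,\infty]$ and $(s_0,\infty]$, with $s_0\in[1,\infty]$ arbitrary, so that
M\'etivier's implication is the only relation;
\item given any Denjoy--Carleman class, some hypoelliptic $L_\alpha$ has a null
solution outside that class.
\end{itemize}
The main theorem is proved in Section~\ref{sec5}. The Appendix contains the
estimates for Hermite functions used along the way.

Several of the ingredients have well-known origins. Reduction by Hermite
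functions goes back to Grushin \cite{Gru} and to Boutet de Monvel and Treves
\cite{BdMT}. Our sign condition is modeled on that of Nirenberg and Treves
\cite{NT}, and a sign change in the permitted direction is the mechanism behind
Kannai's unsolvable hypoelliptic operator \cite{Kan}. Small divisors are familiar
in the \emph{global} theory on tori \cite{GW,GPY}. Here they enter a local
problem, and in Section~\ref{sec5} they serve to select a sparse sequence of
Hermite modes, each of which obstructs only a short interval of Gevrey orders.

\section{Types of hypoellipticity and a class of operators}\label{sec2}

\subsection{The set $S(P)$}

We use the notation of \cite{LR}. The sheaves of distributions and
hyperfunctions are $\D'$ and $\B$. All operators are linear and scalar, with
real-analytic coefficients. We give $[1,\infty]$ the topology for which
$s\mapsto1/s$ is a homeomorphism onto $[0,1]$.

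\begin{Def}
Let $\mathcal G\subset\mathcal F$ be subsheaves of $\B$. An operator $P$ is
$\hypo(\mathcal F,\mathcal G)$ on $\Omega$ if, for every open $U\subset\Omega$,
the conditions $u\in\mathcal F(U)$ and $Pu\in\mathcal G(U)$ imply
$u\in\mathcal G(U)$. We set
\[
S(P)=\{s\in[1,\infty]:\ P\text{ is }\hypo(\D',G^s)\text{ on its domain}\}.
\]
We call $P$ \emph{locally solvable} if every point has a neighborhood $U$ with
$\Cinf_c(U)\subset P\D'(U)$.
\end{Def}

Write $P\in\mathfrak S(\Omega)$ if for every open $U\subset\subset\Omega$ there
is $C>0$ with $\|\phi\|_{L^2}\le C\|\transp P\phi\|_{L^2}$ for all
$\phi\in\Cinf_c(U)$. We need two known results, both recalled in
\cite[Section 6]{LR}.

\begin{Teo}\label{known}
Let $P\in\mathfrak S(\Omega)$.
\begin{enumerate}
\item \textup{(M\'etivier \cite[Section III]{Met})} If $s\in S(P)$, then
$[s,\infty]\subset S(P)$.
\item \textup{(Cordaro and Hanges \cite[Theorem 2]{CH})} If $P$ is
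$\hypo(\D',\Com)$, then $\transp P$ is $\hypo(\B,L^2_{\mathrm{loc}})$.
\end{enumerate}
\end{Teo}

Let $WF_s$ be the $G^s$ wave front set. We use microlocal elliptic regularity,
$WF_s(u)\subset WF_s(Pu)\cup\operatorname{Char}P$ for $u\in\D'$
\cite[Theorems 8.3.1 and 8.6.1]{Hor}. We also use the FBI characterization of
$WF_s$ \cite{Sj,Fol,Chr,BH}. Call a function of $\lambda\ge1$
\emph{$s$-negligible} if it is $O(e^{-c\lambda^{1/s}})$ for some $c>0$ or, when
$s=\infty$, if it is $O(\lambda^{-j})$ for all $j$. For a compactly supported
distribution $w$, one has $(z_0,\zeta_0)\notin WF_s(w)$ if and only if
\begin{equation}\label{FBI}
\big\langle w(z),\,e^{-i\lambda\zeta'\cdot z-\lambda|z-z'|^2/2}\big\rangle
\end{equation}
is $s$-negligible, uniformly for $(z',\zeta')$ near $(z_0,\zeta_0)$.

\subsection{Admissible operators}

Let $(x,y)\in\R^d\times\R$, with dual variables $(\xi,\eta)$. Put
\[
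D=-i\del_y,\qquad A_j=-\del_{x_j}^2+x_j^2D^2,\qquad
E=y\del_y+\tfrac12x\cdot\del_x+1+\tfrac d4 .
\]
The operators $D,A_1,\dots,A_d$ commute. Let $\OO$ be the set of $d$-tuples of
odd positive integers, which we call \emph{modes}. For $k\in\OO$ write
$|k|=k_1+\dots+k_d$, and regard this as a polynomial in $k$. If $\varphi_n$ are
the normalized Hermite functions, define
\[
e_k(x,\eta)=\eta^{d/4}\prod_{j=1}^d\varphi_{(k_j-1)/2}(\eta^{1/2}x_j),
\qquad\Re\eta>0 .
\]
For each $\eta>0$ these functions form a real orthonormal basis of $L^2(\R^d)$.
The symbol $\|\cdot\|$ denotes the norm of $L^2(\R^d)$, the pairing
$\langle\cdot,\cdot\rangle$ is bilinear, and a hat denotes the Fourier transform
in $y$.

For a compactly supported hyperfunction $w$ set
$w_k(\eta)=\langle w,e^{-iy\eta}e_k(x,\eta)\rangle$. Then
\[
(Dw)_k=\eta w_k,\qquad(A_jw)_k=k_j\eta w_k,\qquad(Ew)_k=-\eta w_k' .
\]
The last identity holds because $\transp E=1-E$ acts on $e^{-iy\eta}e_k$ as
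$-\eta\del_\eta$.

Let $M>\nu\ge0$ be even integers. Let $W(k)$ and $R(k,\eta)$ be real polynomials
whose monomials have even degree in $k$ and even degree in $\eta$, and such that
\[
W\ge1\text{ on }\OO,\qquad\deg W+\nu+1<M,\qquad\deg\big(R+|k|^M\big)<M .
\]
With $m=M+\nu$, define
\begin{equation}\label{defP}
P=-D^{m}\,W\Big(\frac{A_1}D,\dots,\frac{A_d}D\Big)E
-D^M R\Big(\frac{A_1}D,\dots,\frac{A_d}D,D\Big).
\end{equation}
The denominators cancel: a monomial $k^\beta\eta^j$ of $R$ contributes
$A_1^{\beta_1}\cdots A_d^{\beta_d}D^{M+j-|\beta|}$, which has order
$M+|\beta|+j$. Hence $P$ is a differential operator with real polynomial
coefficients, invariant under $y\mapsto-y$. Its principal symbol is
$(|\xi|^2+|x|^2\eta^2)^M$, so that $\operatorname{Char}P=\{x=\xi=0\}$. Moreover,
\begin{equation}\label{mode}
(Pw)_k=W(k)\,\eta^m\big(\eta w_k'-q_kw_k\big),\qquad
q_k(\eta)=\frac{R(k,\eta)}{W(k)\,\eta^\nu}.
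\end{equation}
Since $ED=D(E-1)$ and $EA_j=A_j(E-1)$, the operator $-\transp P$ satisfies
\eqref{mode} with $q_k$ replaced by $-q_k-m-1$.

Each $q_k$ is an even Laurent polynomial in $\eta$. Let $T_k(\eta)$ be the sum
of the absolute values of its terms.

\begin{Def}\label{adm}
The operator \eqref{defP} is \emph{admissible} if
\begin{itemize}
\item[(a)] there is $C>0$ such that $T_k(\eta)\le C(|q_k(\eta)|+\eta)$ for all
$k\in\OO$ and $\eta\ge|k|$;
\item[(b)] every $q_k$ has degree at least $2$.
\end{itemize}
\end{Def}

\subsection{Singular solutions}

A sequence $(v_n)$ of functions on $(0,\infty)$ is said to be \emph{of class
$s$}, for $s<\infty$, if $\sum_n\int e^{c\eta^{1/s}}|v_n|\dd\eta<\infty$ for some
$c>0$. It is \emph{of class $\infty$} if $\sum_n\int\eta^j|v_n|\dd\eta<\infty$
for all $j\ge0$.

\begin{Lem}\label{sing}
Let $k^1,k^2,\dots\in\OO$ be congruent to one another modulo $4$. Let $v_n\ge0$
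be Schwartz functions supported in $[|k^n|,\infty)$, with
$\sum_n\int\eta^{2d}v_n\dd\eta<\infty$, and put
\[
f_n=W(k^n)\,\eta^m(\eta v_n'-q_{k^n}v_n).
\]
There is a continuous function $u$ on $\R^{d+1}$ with the following properties,
for every $s\in[1,\infty]$.
\begin{enumerate}
\item If $(f_n)$ is of class $s$, then $Pu\in G^s(\R^{d+1})$.
\item If $(v_n)$ is of class $s$, then $u\in G^s(\R^{d+1})$. Otherwise $u$ is
not $G^s$ on any neighborhood of the origin.
\item If $u$ is smooth, there are $\iota\in\{0,1\}^d$ and $c>0$ such that
$D^j\del_x^\iota u(0)\ge c\sum_n\int\eta^jv_n\dd\eta$ for all $j\ge0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\iota_j$ be the parity of $(k_j^n-1)/2$, which does not depend on $n$.
Define
\[
u(x,y)=\sum_n\pm\int e^{iy\eta}\,v_n(\eta)\,e_{k^n}(x,\eta)\dd\eta ,
\]
where the sign is that of $\del_x^\iota e_{k^n}(0,\eta)$. By
Lemma~\ref{hermite}(3), the series converges uniformly together with its
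derivatives of order at most $d$. Integration by parts shows that $Pu$ is given
by the same series with $f_n$ in place of $v_n$. By the same lemma, a derivative
of order $N$ of $e^{iy\eta}e_{k^n}$ is bounded by $C^N\eta^{d/4}(\eta+N)^N$ on
the support of $v_n$. This proves (1) and the first part of (2).

The function $\del_x^\iota u(0,\cdot)$ is the Fourier integral of a positive
density, which is at least $c\sum_nv_n$ by Lemma~\ref{hermite}(3). If such a
function is smooth near $0$, all the moments of the density are finite and equal
its derivatives $D^j$ at $0$. This gives (3). If it is $G^s$ near $0$, with
$s<\infty$, the moments are at most $C^{j+1}j!^s$, and so $(v_n)$ is of class
$s$.
\end{proof}

Any sequence of modes has a subsequence which is constant modulo $4$. We pass to
one without comment when applying the lemma. We also fix
$\vartheta\in\Cinf(\R)$, with $0\le\vartheta\le1$, equal to $0$ on $(-\infty,1]$
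and to $1$ on $[2,\infty)$.

\section{Hypoellipticity for admissible operators}\label{sec3}

\begin{Def}
Let $0\le\tau\le1$ and $c>0$, and consider the following property:
\begin{equation}\label{sign}
\begin{gathered}
\text{for all but finitely many $k\in\OO$, the function $q_k(\eta)+c\eta^\tau$}\\
\text{does not change sign from $+$ to $-$ as $\eta>0$ increases.}
\end{gathered}
\end{equation}
For $\tau>0$ we say that $P$ satisfies $(\Psi_\tau)$ if \eqref{sign} holds for
each sufficiently small $c>0$. We say that $P$ satisfies $(\Psi_0)$ if
\eqref{sign} holds, with $\tau=0$, for each $c>0$.
\end{Def}

\begin{Teo}\label{crit}
Let $1\le s\le\infty$. An admissible operator which satisfies $(\Psi_{1/s})$ is
$\hypo(\B,G^s)$ on $\R^{d+1}$.
\end{Teo}

We first treat the points other than the origin, where the sign condition is not
needed.

\begin{Pro}\label{away}
If $P$ is admissible, then $P$ and $\transp P$ are $\hypo(\D',G^s)$ on
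$\R^{d+1}\setminus\{0\}$ for every $s\in[1,\infty]$.
\end{Pro}

\begin{proof}
We use only the form of the characteristic set, the symmetry $y\mapsto-y$, and
\eqref{mode} with real Laurent polynomials $q_k$ satisfying (a). These
properties are shared by $-\transp P$, so it is enough to consider $P$. Let
$y_0\ne0$, and let $u$ be a distribution near $(0,y_0)$ with $Pu\in G^s$. By
elliptic regularity and symmetry, it suffices to prove that
$(0,y_0;0,1)\notin WF_s(u)$.

\smallskip
\emph{Step 1: splitting the right-hand side.} Fix $0<\delta\le|y_0|/8$ and put
$w=\chi_1(x)\chi_2(y)u$ and $g=Pw$. Here $\chi_1,\chi_2$ are smooth cutoffs with
small supports, equal to $1$ near $0$ and $y_0$ respectively, and $\chi_2$ is
supported in $|y-y_0|<\delta$. The smooth wave front sets of $w$ and $g$ lie in
$\{\xi=0\}$, so both are distributions in $y$ with values in $L^2(\R^d)$. For
$y$ near $y_0$ we have $g=\chi_1Pu+[P,\chi_1]u$. This is an $L^2$-valued $G^s$
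function of $y$, because $u$ is $G^s$ where $x\neq0$.

There are $N$ and $0<\delta_1<\delta$ such that, for large $\lambda$ and complex
$\eta$ with $|\eta-\lambda|\le\lambda/2$,
\begin{equation}\label{split}
\begin{gathered}
\|e^{iy_0\eta}\hat w(\eta)\|\le C\lambda^Ne^{\delta|\Im\eta|},\qquad
e^{iy_0\eta}\hat g=g^0+g^++g^-,\\
\|g^\bullet(\eta)\|\le b_\bullet(\lambda)\,e^{\psi_\bullet(\Im\eta)},
\qquad\bullet\in\{0,+,-\}.
\end{gathered}
\end{equation}
Here the $g^\bullet$ are entire, $b_0$ is $s$-negligible, $b_\pm=C\lambda^N$,
and
\[
\psi_0(t)=\delta|t|,\qquad\psi_\pm(t)=\max(\mp\delta_1t,\mp\delta t).
\]
Indeed, for $s>1$ split $g$ by a $G^s$ partition of unity into a $G^s_c$ part
and two parts supported in $\mp(y-y_0)\ge\delta_1$, and apply the Paley--Wiener
estimates. For $s=1$, in the integral defining $\hat g$ replace the segment
$[y_0-\delta_1,y_0+\delta_1]$ by the other three sides of the rectangle of
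height $\delta_1$ below it. The bottom side gives $g^0$, and the two remaining
parts of the path give $g^\pm$.

\smallskip
\emph{Step 2: the modes with $|k|\le\varepsilon\lambda$.} By \eqref{mode}, the
function $v=e^{iy_0\eta}w_k$ solves
\[
v'=\zeta v+f^0+f^++f^-,\qquad\zeta(\eta)=\frac{q_k(\eta)}\eta+iy_0,\qquad
f^\bullet=\frac{\langle g^\bullet,e_k\rangle}{W(k)\eta^{m+1}} .
\]
Let $\zeta_0=\zeta(\lambda)$. Since $q_k$ is real,
$|\zeta_0|^2=q_k(\lambda)^2/\lambda^2+y_0^2$. Condition (a) therefore gives
$T_k(\lambda)/\lambda\le C|\zeta_0|$ for $|k|\le\lambda$. Hence there is a small
$\rho>0$, independent of $k$ and $\lambda$, such that
\[
|\zeta(\eta)-\zeta_0|\le|\zeta_0|/4\quad\text{for }|\eta-\lambda|\le4\rho\lambda .
\]
By Lemma~\ref{hermite}(1) we can fix $0<\varepsilon<1$ so that, on this disc,
\begin{equation}\label{ek}
\|e_k(\cdot,\eta)\|\le e^{\delta_1|\Im\eta|/4}\quad\text{for }|k|\le\varepsilon\lambda .
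\end{equation}

Put $\eta_*=\lambda+4\rho\lambda\bar\zeta_0/|\zeta_0|$, and let
$|\eta-\lambda|\le2\rho\lambda$. The angle between $\eta-\eta_*$ and
$-\bar\zeta_0$ is at most $\pi/6$. So, for $\mu$ on the segment $[\eta_*,\eta]$,
\[
\Re\int_\mu^\eta\zeta\le-\Big(\cos\frac\pi6-\frac14\Big)|\zeta_0||\eta-\mu|
\le-\frac{|y_0|}2|\eta-\mu| .
\]
Now write
\[
v(\eta)=v(\eta_*)\,e^{\int_{\eta_*}^\eta\zeta}
+\sum_\bullet\int_{\eta_*}^\eta e^{\int_\mu^\eta\zeta}f^\bullet(\mu)\dd\mu .
\]
The first term is $O(\lambda^Ne^{(5\delta-|y_0|)\rho\lambda})$, which is
exponentially small. The weights $\psi_\bullet(t)+\delta_1|t|/4$ have Lipschitz
constants less than $|y_0|/4$. Therefore each integral obeys, up to a constant,
the bound that \eqref{split} and \eqref{ek} give for $f^\bullet(\eta)$. We
conclude that on $|\eta-\lambda|\le2\rho\lambda$ there is a holomorphic
decomposition $v=v^0+v^++v^-$, where $v^0$ is $s$-negligible on the real
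diameter and
\begin{equation}\label{vpm}
|v^\pm(\eta)|\le C\lambda^Ne^{-3\delta_1|\Im\eta|/4}\quad\text{for }\pm\Im\eta\ge0 .
\end{equation}
These bounds are uniform in $|k|\le\varepsilon\lambda$.

\smallskip
\emph{Step 3: the FBI transform.} Let $(x',y';\xi',\eta')$ be close to
$(0,y_0;0,1)$, with $|y'-y_0|\le\delta_1/4$ and $|\eta'-1|\le\rho/2$. Put
$\Theta(x)=e^{-i\lambda\xi'\cdot x-\lambda|x-x'|^2/2}$. Up to a bounded factor,
\eqref{FBI} equals
\[
\int_\R e^{iy'\eta-(\eta-\lambda\eta')^2/2\lambda}\,
\langle\hat w(\eta),\Theta\rangle\dd\eta .
\]
The region $|\eta-\lambda|>\rho\lambda$ contributes an exponentially small
amount. In the remaining region we expand
$\langle\hat w,\Theta\rangle=\sum_kw_k\langle\Theta,e_k\rangle$. By
Lemma~\ref{hermite}(2), the sum over $|k|>\varepsilon\lambda$ is exponentially
small if $|x'|+|\xi'|$ is small enough. There remain $O(\lambda^d)$ integrals
\[
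\int_{\lambda-\rho\lambda}^{\lambda+\rho\lambda}
e^{i(y'-y_0)\eta-(\eta-\lambda\eta')^2/2\lambda}\,
v^\bullet(\eta)\,\langle\Theta,e_k(\cdot,\eta)\rangle\dd\eta .
\]
Those containing $v^0$ are $s$-negligible. For $v^\pm$, replace the segment by
the other three sides of the rectangle of height $\lambda\min(\rho,\delta_1/4)$
in $\pm\Im\eta\ge0$. By \eqref{ek} and \eqref{vpm}, the integrand there is at
most
\[
C\lambda^N\exp\Big(-\frac{\delta_1}8|\Im\eta|
-\frac{(\Re\eta-\lambda\eta')^2}{2\lambda}\Big),
\]
which is exponentially small on all three sides.
\end{proof}

\begin{Cor}\label{awayB}
An admissible operator is $\hypo(\B,G^s)$ on $\R^{d+1}\setminus\{0\}$ for every
$s\in[1,\infty]$.
\end{Cor}

\begin{proof}
Since $P$ is hypoelliptic off the origin, the closed graph theorem gives
$\|\phi\|_{H^1}\le C(\|P\phi\|_{H^{2N}}+\|\phi\|_{L^2})$, for some $N$, for test
functions supported near a given point other than $0$. On a small enough
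neighborhood $U$ of that point, Poincar\'e's inequality absorbs the last term.
With $J=(1-\Delta)^N$, this means that $\transp PJ\in\mathfrak S(U)$. This
operator is $\hypo(\D',\Com)$ on $U$ by Proposition~\ref{away}. By
Theorem~\ref{known}(2), $JP$ is $\hypo(\B,L^2_{\mathrm{loc}})$ on $U$. Hence a
hyperfunction $u$ with $Pu\in G^s$ is a distribution, and Proposition~\ref{away}
applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Let $u$ be a hyperfunction near $0$ with $Pu\in G^s$, and put $\tau=1/s$. By
Corollary~\ref{awayB}, $u$ is $G^s$ off the origin. Let $\hat P$ be the operator
in $(x,\eta)$ obtained from $P$ by Fourier transformation in $y$.

\smallskip
\emph{Step 1: localization.} If $s>1$, let $w=\chi u$, where $\chi\in G^s_c$
equals $1$ near $0$, and put $V=\hat w$. Note that $Pw\in G^s_c$.

If $s=1$, take a cutoff $\chi(x)$ equal to $1$ near $0$ and a small $\delta>0$.
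Let $w$ be the product of $\chi u$ and the characteristic function of
$|y|\le\delta$. For small $\rho>0$, the function $P(\chi u)$ is holomorphic in
$y$ near the rectangle $[-\delta,\delta]+i[-\rho,\rho]$, and $\chi u$ is
holomorphic in $y$ near its vertical sides. Put
\[
V(\eta)=\int_{\mathcal C}e^{-iy\eta}\chi u\dd y=\hat w(\eta)+V^\sharp(\eta),
\]
where $\mathcal C$ is the polygonal path through
$-\delta-i\rho,\,-\delta,\,\delta,\,\delta-i\rho$ and $V^\sharp$ comes from its
vertical segments. Then $\hat PV$ is the integral of $e^{-iy\eta}P(\chi u)$ over
$\mathcal C$, plus terms from the two endpoints. Moving the path to
$\Im y=-\rho$, we get $\|\hat PV(\eta)\|\le Ce^{-\rho\eta/2}$ for $\eta>0$.

In both cases set $F=\hat PV$ and $\psi(\eta)=c\int_1^\eta t^{\tau-1}\dd t$.
Choose $c>0$ so that \eqref{sign} holds and
$\int_1^\infty e^{\psi}\|F\|\dd\eta<\infty$. When $s=\infty$, any $c>0$ will do.
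For $\eta>0$ the Hermite coefficients $V_k,F_k$ satisfy
\begin{equation}\label{VF}
\eta V_k'-q_kV_k=\frac{F_k}{W(k)\eta^m},\qquad|V_k(\eta)|\le C_ke^{\eta}.
\end{equation}
The inequality holds because $w$ is an analytic functional carried by a real
compact set.

\smallskip
\emph{Step 2: estimates for the modes.} By (b) and \eqref{sign}, there is
$\eta_0\ge1$ such that none of the functions $q_k+c\eta^\tau$ changes sign from
$+$ to $-$ on $[\eta_0,\infty)$.

On $(0,\eta_0]$ we have $q_k\le-m-1$ for all but finitely many $k$, since
$-|k|^M$ dominates $R$ there and $\deg W<M$. For these $k$, integrating the
equation for $\eta^{m+1}V_k$ from $0$ gives
\[
\eta^{m+1}|V_k(\eta)|\le\int_0^{\eta_0}|F_k|\dd t,\qquad0<\eta\le\eta_0 .
\]
The finitely many other $V_k$ are bounded on $(0,\eta_0]$.

On $[\eta_0,\infty)$ the function $z_k=e^\psi V_k$ satisfies
\[
z_k'=\frac{q_k+c\eta^\tau}{\eta}\,z_k+\frac{e^\psi F_k}{W(k)\eta^{m+1}} .
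\]
There is $\eta_k\in[\eta_0,\infty]$ such that the coefficient of $z_k$ is
nonpositive before $\eta_k$ and nonnegative after it. For $\eta<\eta_k$ we
integrate forward from $\eta_0$. For $\eta\ge\eta_k$ we integrate backward from
infinity. In the latter case $q_k$ has positive leading coefficient and degree
at least $2$, so the boundary term at infinity vanishes by \eqref{VF}. In both
cases the integrating factors are at most $1$, and
\[
|z_k(\eta)|\le|z_k(\eta_0)|+\int_{\eta_0}^\infty e^\psi|F_k|\dd t .
\]

\smallskip
\emph{Step 3: conclusion.} By Minkowski's inequality, $(V_k(\eta))_k\in\ell^2$
for each $\eta>0$. The compactly supported hyperfunction $V(\eta)$ is then the
$L^2$ function with these coefficients. Indeed, after multiplication by
$e^{-\eta|x|^2/2}$, the two have entire Fourier transforms with the same Taylor
series. Thus
\[
\|V(\eta)\|\le C\eta^{-m-1}\quad(0<\eta\le\eta_0),\qquad
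\|V(\eta)\|\le Ce^{-\psi(\eta)}\quad(\eta\ge\eta_0).
\]
When $s=1$, the distribution
$\int_0^\infty e^{iy\eta}\eta^{m+1}V^\sharp\dd\eta$ is analytic near $y=0$. It is
a constant multiple of the integral of $(y-y')^{-m-2}\chi u(\cdot,y')$ over the
vertical segments.

By symmetry the same statements hold for $\eta<0$. By the
Paley--Wiener--Schwartz theorem, $D^{m+1}w$ is an $L^2$-valued distribution in
$y$, and by the estimates above it is $G^s$ near $y=0$. The same is true of $w$,
its iterated primitive vanishing for $y\ll0$. Hence $u$ is a distribution near
the origin, and there $WF_s(u)\subset\{\eta=0\}$. Since also
$WF_s(u)\subset\{x=\xi=0\}$, this wave front set is empty.
\end{proof}

\section{Hypoellipticity for locally solvable operators}\label{sec4}

Take $d=2$, $M=6$, $\nu=0$, $W=1$ and $R=-|k|^6-(k_1-\alpha k_2)^2\eta^2$. The
resulting operator on $\R^3$ is
\[
L_\alpha=(A_1+A_2)^6+D^6(A_1-\alpha A_2)^2-D^6E .
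\]

\begin{Teo}\label{Lalpha}
Let $\alpha>0$ be irrational.
\begin{enumerate}
\item Both $L_\alpha$ and $\transp L_\alpha$ belong to $\mathfrak S(\R^3)$, and
$L_\alpha$ is $\hypo(\B,\Cinf)$.
\item For $1\le s<\infty$, each of the properties $\hypo(\B,G^s)$ and
$\hypo(\Cinf,G^s)$ is equivalent to
\begin{equation}\label{dioph}
\inf_{k\in\OO}\ |k|^{6s-3}\,|k_1-\alpha k_2|>0 .
\end{equation}
If \eqref{dioph} fails, both properties fail on every neighborhood of the origin.
\item Let $(N_j)$ be any sequence of positive numbers. For a residual set of
$\alpha$ there is a smooth solution of $L_\alpha u=0$ near the origin such that
\[
\sup_{\beta\ne0}\big(|\del^\beta u(0)|/N_{|\beta|}\big)^{1/|\beta|}=\infty .
\]
\end{enumerate}
\end{Teo}

\begin{proof}
Write $h=|k|^6$ and $\delta=|k_1-\alpha k_2|>0$, so that
$q_k=-h-\delta^2\eta^2$. Since $T_k=|q_k|$, the operator is admissible.

(1) Condition $(\Psi_0)$ holds because $q_k+c<0$ whenever $|k|^6>c$. So
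Theorem~\ref{crit} applies with $s=\infty$. The symmetric part of $D^6E$ is
$\frac72D^6$, and $(A_1+A_2)^6\ge64D^6$. Hence
$\Re\int\bar\phi\,L_\alpha\phi\ge60\|D^3\phi\|_{L^2}^2$ for all test functions
$\phi$. Poincar\'e's inequality in $y$ now gives both $L^2$ estimates.

(2) Put $\tau=1/s$. Since $1+z^2\ge z^\tau$ for $z>0$,
\[
-q_k(\eta)\ge|k|^6\big(\delta\eta/|k|^3\big)^\tau
=\big(|k|^{6s-3}\delta\big)^\tau\eta^\tau .
\]
So \eqref{dioph} implies $(\Psi_\tau)$, and hence $\hypo(\B,G^s)$.

Suppose instead that $|k|^{6s-3}\delta\to0$ along a sequence of distinct modes
$k=k^n$. Put $\mu=h^s$ and $\lambda=|k|^3/\delta$, so that
$\lambda/\mu\to\infty$. We apply Lemma~\ref{sing} to
\begin{equation}\label{vn}
v_n(\eta)=\vartheta(\eta/\mu)\,e^{-h}(\mu/\eta)^he^{-\delta^2\eta^2/2}.
\end{equation}
This sequence is of class $\infty$, since
$\int\eta^jv_n\dd\eta\le\mu^{j+1}e^{-h}$ when $h\ge j+2$. The function $f_n$ is
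supported in $[\mu,2\mu]$ and bounded by $C\mu^6e^{-\mu^\tau}$, so $(f_n)$ is of
class $s$. On $[\lambda,2\lambda]$, however,
\[
v_n\ge\exp\big(-\mu^\tau(3+\log(2\lambda/\mu))\big)=\exp(-o(\lambda^\tau)).
\]
Thus $(v_n)$ is not of class $s$, and $\hypo(\Cinf,G^s)$ fails at the origin.

(3) We may assume that $(N_j)$ is increasing and $N_j\ge j!$. Quotients of odd
positive integers are dense in $(0,\infty)$. By Baire's theorem, for a residual
set of $\alpha$ there are infinitely many modes with $\delta<1/N_{h+2}$. For
these modes use \eqref{vn} with $\mu=h$. Then $u$ is smooth, $L_\alpha u$ is
real-analytic, and
\[
\int\eta^hv_n\dd\eta\ge e^{-1/2}(h/e)^h(\delta^{-1}-2h)
\ge\tfrac14(h/e)^hN_{h+2}.
\]
By Lemma~\ref{sing}(3), the derivatives of $u$ at $0$ grow as asserted. The
plane $x_1=0$ is noncharacteristic, so the Cauchy--Kovalevskaya theorem gives a
real-analytic $u_0$ near $0$ with $L_\alpha u_0=L_\alpha u$. The function
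$u-u_0$ is the required solution.
\end{proof}

\begin{Exe}
The operator $L_{\sqrt2}$ is $\hypo(\B,G^s)$ for every $s\in[1,\infty]$. For
$\alpha=1+2\sum_{n\ge1}3^{-n!}$ the partial sums are quotients of odd integers,
and \eqref{dioph} fails for every $s$. This $L_\alpha$ is hypoelliptic, even for
hyperfunctions, but it is not Gevrey-hypoelliptic of any finite order on any
neighborhood of the origin. By contrast, for constant coefficients
$\hypo(\B,\Cinf)$ is equivalent to analytic-hypoellipticity
\cite[Theorem 1]{CH}.
\end{Exe}

\begin{Cor}\label{segments}
A subset of $[1,\infty]$ equals $S(P)$ for some locally solvable operator $P$ if
and only if it is empty or of the form $[s_0,\infty]$ or $(s_0,\infty]$, with
$s_0\in[1,\infty]$.
\end{Cor}

\begin{proof}
Necessity reduces to M\'etivier's theorem. If $P$ is locally solvable, then by
\cite[Lemma 6.1.2]{Hor63} every point has a neighborhood $U$ on which, for some
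$N$,
\[
\Big|\int f\phi\Big|\le C\|f\|_{H^N}\|\transp P\phi\|_{H^N},
\qquad f,\phi\in\Cinf_c(U).
\]
Taking $\phi=J\bar f$, with $J=(1-\Delta)^N$, shows that
$JPJ\in\mathfrak S(U)$. As $J$ is elliptic, and every distribution is locally in
its range, $S(JPJ)=S(P)$ on $U$. By Theorem~\ref{known}(1), $s\in S(P)$ implies
$[s,\infty]\subset S(P)$.

Conversely, $S(\del_y)=\emptyset$ on $\R^3$. For $s_0<\infty$, let $\omega(t)$
be one of $t^{6s_0-3}$, $t^{6s_0-3}\log(2t)$ or $e^t$. Choose $\alpha$ with odd
partial quotients, in such a way that its convergents $a_n/b_n$ satisfy
$b_{n+1}\asymp\omega(b_n)$. Then $|k_1-\alpha k_2|\ge c/\omega(k_2)$ for all
$k\in\OO$, while $|a_n-\alpha b_n|\le C/\omega(b_n)$. Modulo $2$, the pairs
$(a_n,b_n)$ run cyclically through the three nonzero classes, so every third one
lies in $\OO$. By Theorem~\ref{Lalpha}, $S(L_\alpha)$ is $[s_0,\infty]$,
$(s_0,\infty]$ or $\{\infty\}$, respectively.
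\end{proof}

\section{Prescribing the orders of hypoellipticity}\label{sec5}

Take $d=4$, $M=108$ and $\nu=2$. For $\gamma>0$ set
\[
\ell(k)=\sqrt3\,k_1+\sqrt6\,k_2+k_3-\sqrt2\,k_4,\qquad
Q=\ell^2-\gamma^2,\qquad B=Q-|k|^{10}Q^2 .
\]
Let $P_\gamma$ be the operator \eqref{defP} on $\R^5$ given by
\begin{align*}
W&=k_1^{18}k_2^4|k|^{54},\\
R&=-|k|^{108}+k_2^2W\eta^2-k_2^4|k|^{36}\eta^4+k_2^4\eta^6+B\eta^{92}.
\end{align*}
Here $\deg W=76$, the last term of $R$ has degree $106$, and the three middle
terms have degree at most $80$.

\begin{Teo}\label{main}
Let $S\subset[1,\infty]$ be an $F_\sigma$ set. For a dense set of $\gamma>0$ the
following properties hold.
\begin{enumerate}
\item If $s\in S$, then $P_\gamma$ is $\hypo(\B,G^s)$ on $\R^5$.
\item If $s\notin S$, there is a continuous function $u$ with
$P_\gamma u\in G^s(\R^5)$ which is not $G^s$ on any neighborhood of the origin.
When $s<\infty$, one can take $u\in\bigcap_{t>s}G^t(\R^5)$.
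\end{enumerate}
In particular, $S(P_\gamma)=S$ on every neighborhood of the origin.
\end{Teo}

To each mode $k$ we attach the numbers
\[
\Lambda=|k|^{18},\quad H=(|k|/k_1)^{18},\quad r=k_2,\quad
\lambda=\Lambda/r,\quad h=H/r^2,\quad\kappa=B/W .
\]
Then $H\le\Lambda$, $h/\lambda^2=H/\Lambda^2$, and
\begin{equation}\label{q}
q_k(\eta)=-h\frac{\lambda^2}{\eta^2}+r^2-h\frac{\eta^2}{\lambda^2}
+H\frac{\eta^4}{\Lambda^4}+\kappa\eta^{90}.
\end{equation}

The plan is as follows. We choose $\gamma$ so that the last term makes $q_k$
very negative for all modes outside a sparse sequence, along which $\kappa$ is
extremely small and positive. For a typical mode of that sequence, the solution
of $\eta v'=q_kv$ decreases at rate about $h$ near $\eta=\lambda$, decreases at
rate about $H$ near $\eta=\Lambda/2$, and then blows up. Such a mode obstructs
the order $s=1/\tau$ only when $h\ll\lambda^\tau$ and $H\gtrsim\Lambda^\tau$.
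These inequalities confine $\tau$ to an interval, which we can prescribe through
$k_1$ and $k_2$.

\subsection{Selection of the modes}

\begin{Lem}\label{select}
Let $\gamma_0>0$, and let $L_n$ be integers with $L_1$ sufficiently large and
$L_{n+1}\ge e^{L_n}$. Let $k_1^n,k_2^n\le L_n$ be odd positive integers. They can
be completed to modes $k^n$, with $L_n\le|k^n|\le20L_n$, for which there is
$\gamma>0$ with $|\gamma-\gamma_0|\le C/L_1$ and the following properties:
\begin{enumerate}
\item $0<B(k^n)\le e^{-L_n/2}$ for all large $n$;
\item for some $c>0$, $B(k)\le-c|k|^{-8}$ for all other modes $k$ with $|k|$
large.
\end{enumerate}
\end{Lem}

\begin{proof}
The number $\sqrt2$ has a convergent with denominator between $L/3$ and $L$.
Hence the numbers $\sqrt2\,k_4$, with $k_4$ odd and $4L<k_4\le6L+1$, are
$C/L$-dense modulo $2$. We can therefore choose odd integers $k_4^n,k_3^n$
recursively, with $4L_n<k_4^n\le6L_n+1$, so that $\gamma_n=\ell(k^n)$ satisfies
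$0<\gamma_{n-1}-\gamma_n\le C/L_n$. Since $4\sqrt2>\sqrt3+\sqrt6$, we have
$0<k_3^n\le9L_n$. Let $\gamma=\lim\gamma_n$. Then
$0<\gamma_n-\gamma\le C/L_{n+1}$, which gives (1).

Taking the norm in $\mathbb Q(\sqrt2,\sqrt3)$ shows that
$|\ell(p)|\ge c_0|p|^{-3}$ for $p\in\Z^4\setminus\{0\}$, where
$|p|=\sum_j|p_j|$. So, if $p\in\Z^4$ is not one of the $k^n$,
\[
|\ell(p)-\gamma|\ge c_0(|p|+20L_n)^{-3}-C/L_{n+1}\quad\text{for every }n .
\]
For large $|p|$ choose $n$ with $L_n\le C_1|p|^3<L_{n+1}$, where $C_1$ is a large
constant. The second term is then at most half of the first, and so
$|\ell(p)-\gamma|\ge c|p|^{-9}$.

Apply this to $p=\pm k$. One of the two factors $\ell(k)\mp\gamma$ has modulus at
least $\gamma$, so $|Q(k)|\ge c|k|^{-9}$. For large $|k|$ it follows that
$B\le-\frac12|k|^{10}Q^2\le-c|k|^{-8}$.
\end{proof}

The set $\Gamma=\{1/s:s\notin S\}$ is a $G_\delta$ subset of $[0,1]$. Write
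$\Gamma\cap(0,1)=\bigcap_{j\ge1}O_j$, with $O_j\subset(0,1)$ open and
decreasing. For an interval $I$, let $2I$ and $3I$ be its concentric dilates.
Exhausting $O_j$ by compact shells, we obtain a countable cover $\mathcal I_j$
of $O_j$ by compact intervals $I$ such that
\[
0<|I|\le\frac{\min I}{100j},
\]
and such that the intervals $3I$ are contained in $O_j$ and form a locally
finite family there. A point of $\Gamma\cap(0,1)$ belongs to a member of every
$\mathcal I_j$. Any other point of $[0,1]$ belongs to $3I$ for only finitely
many pairs $(j,I)$ with $I\in\mathcal I_j$.

We list the following \emph{labels} in a single sequence, indexed by $n$:
\begin{itemize}
\item each pair $(j,I)$ with $I\in\mathcal I_j$, once;
\item a symbol $*$, infinitely often;
\item a symbol $\mathbf1$, infinitely often if $1\in\Gamma$ and never otherwise;
\item a symbol $\mathbf0$, infinitely often if $0\in\Gamma$ and never otherwise.
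\end{itemize}
In Lemma~\ref{select}, take for $k_1^n$ and $k_2^n$ odd integers nearest to the
values in the next table, according to the $n$-th label. Here $L=L_n$ and
$2I=[a,b]$. The last column follows from $|k^n|\asymp L_n$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l}
\text{label}&k_1&k_2&\text{resulting parameters}\\ \hline
*&1&1&h=H=\lambda=\Lambda,\quad r=1\\
\mathbf1&1&\log L&H=\Lambda,\quad h=\lambda/r,\quad r\asymp\log\Lambda\\
\mathbf0&L(\log L)^{-1/6}&\log L&H\asymp r^3,\quad h\asymp r\asymp\log\Lambda\\
(j,I)&L^{1-b}&L^{18(b-a)/(2-a)}&H\asymp\Lambda^b,\quad h\asymp\lambda^a,\quad
r\asymp\Lambda^{(b-a)/(2-a)}
\end{array}
\]
Note that $(b-a)/(2-a)\le2|I|$. For a label $(j,I)$ we can therefore take $L_n$
so large that $r^2\le|k^n|$, $2r^2\le h$, $r\le\Lambda^{1/j}$, and
\begin{align}
\tau\in I\quad&\Longrightarrow\quad h\le\lambda^\tau/n\ \text{ and }\
H\ge\Lambda^\tau,\label{in}\\
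\tau\notin3I\quad&\Longrightarrow\quad h\ge n\lambda^\tau\ \text{ or }\
H\le\Lambda^\tau/n.\label{out}
\end{align}
This determines $\gamma$, as close as we please to any given $\gamma_0>0$. For
all large $n$ the mode $k^n$ satisfies
\begin{equation}\label{common}
r^2\le|k^n|,\qquad0<\kappa\le(2\Lambda)^{-90},\qquad
2r^2\le h\ \text{ unless the label is }\mathbf0 .
\end{equation}

\subsection{The orders in $S$}

\begin{Pro}\label{good}
The operator $P_\gamma$ is admissible, and it satisfies $(\Psi_\tau)$ for every
$\tau\in[0,1]\setminus\Gamma$.
\end{Pro}

\begin{proof}
Condition (b) holds because the coefficient of $\eta^4$ in \eqref{q} is not
zero. Each single mode satisfies (a) with its own constant, so we may disregard
finitely many modes throughout.

Let $k$ be a large mode which is not one of the $k^n$. By Lemma~\ref{select}(2),
considering $\eta\le|k|$ and $\eta\ge|k|$ separately,
\[
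|k|^{108}-B\eta^{92}=|k|^{108}+|B|\eta^{92}\ge c_1(|k|+\eta)^{84}.
\]
The other terms of $R$, and also $W\eta^{2+\tau}$, are $O((|k|+\eta)^{80})$.
Hence, for any fixed $c$ and all such $k$ large enough, $T_k\le2|q_k|$ and
$q_k+c\eta^\tau<0$ on $(0,\infty)$.

Now let $k=k^n$, with $n$ large. For $|k|\le\eta\le2\Lambda$, all the terms in
\eqref{q} but the first are $O(\eta)$, by \eqref{common}. For $\eta\ge2\Lambda$,
the two negative terms have total modulus at most $\frac12H\eta^4/\Lambda^4$.
This proves (a).

It remains to check \eqref{sign} for the modes $k^n$. Let $\tau\notin\Gamma$ and
fix $c>0$, with $c\le1/4$ if $\tau>0$. For every large $n$, one of the following
alternatives holds:
\[
\text{(I)}\quad2r^2\le h\ \text{ and }\ 4c\lambda^\tau\le h;\qquad\qquad
\text{(II)}\quad2H\le c\Lambda^\tau .
\]
Indeed, the label $*$ gives (I). The label $\mathbf1$ occurs only if $\tau<1$,
and gives (I). The label $\mathbf0$ occurs only if $\tau>0$, and gives (II). All
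but finitely many labels $(j,I)$ are covered by \eqref{out}.

Write $p(\eta)=q_k+c\eta^\tau=-X_1-X_2+Y+Z$, where
\[
X_1=h\frac{\lambda^2}{\eta^2},\quad
X_2=h\frac{\eta^2}{\lambda^2}=H\frac{\eta^2}{\Lambda^2},\quad
Y=H\frac{\eta^4}{\Lambda^4}+\kappa\eta^{90},\quad Z=r^2+c\eta^\tau .
\]
It suffices to show that $p'>0$ at every zero of $p$. At such a point
$Y+Z=X_1+X_2$, and so
\[
\eta p'\ge2X_1-2X_2+4Y=6Y+2Z-4X_2 .
\]
In case (I), $Z\le(X_1+X_2)/2$. Thus $Y\ge(X_1+X_2)/2$ and $\eta p'\ge4X_1>0$.
In case (II), we have $Y\ge X_2$ when $\eta\ge\Lambda$, and
$2X_2\le2H(\eta/\Lambda)^\tau\le Z$ when $\eta\le\Lambda$. Either way
$\eta p'>0$.
\end{proof}

\subsection{The orders outside $S$}

\begin{Pro}\label{bad}
Statement \textup{(2)} of Theorem~\ref{main} holds whenever $\tau=1/s\in\Gamma$.
\end{Pro}

\begin{proof}
For $k=k^n$, the equation $\eta v'=q_kv$ is solved by $e^\Phi$, where
\[
\Phi(\eta)=\frac{h\lambda^2}{2\eta^2}+r^2\log\frac\eta\lambda
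-\frac{H\eta^2}{2\Lambda^2}+\frac{H\eta^4}{4\Lambda^4}+\frac{\kappa\eta^{90}}{90}.
\]
We apply Lemma~\ref{sing}, along a suitable subsequence of large indices $n$, to
\[
v_n(\eta)=c_n\,\vartheta(\eta/\mu)\big(1-\vartheta(2\eta/\Lambda)\big)e^{\Phi(\eta)} .
\]
The numbers $c_n>0$ and $\mu\in[|k|,\lambda/2]$ are chosen below. The function
$v_n$ is supported in $[\mu,\Lambda]$, and
\begin{equation}\label{fn}
\operatorname{supp}f_n\subset[\mu,2\mu]\cup[\Lambda/2,\Lambda],\qquad
|f_n|\le\Lambda^Cc_ne^\Phi .
\end{equation}

\smallskip
\emph{The case $\tau>0$.} If $\tau=1$, use the modes with label $\mathbf1$. If
$\tau<1$, use for each $j$ a mode with label $(j,I)$ such that $\tau\in I$. By
the table and \eqref{in}, along this subsequence
\[
h=o(\lambda^\tau),\qquad H\ge\Lambda^\tau,\qquad r=\Lambda^{o(1)} .
\]
In particular $r^2=H/h\to\infty$. Define $\mu$ by $\mu^{2+\tau}=h\lambda^2$, and
put $c_n=e^{-\mu^\tau}$. Then $\mu=o(\lambda)$. Since
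$h\lambda^2=H\Lambda^2r^{-4}$, we also have $\mu\ge\Lambda/r^2=\Lambda^{1-o(1)}$.

Using $2r^2\le h$ and $\log z\le z^2/4$, we find
$r^2\log(\eta/\lambda)\le H\eta^2/8\Lambda^2$. Therefore
\[
c_ne^{\Phi(\eta)}\le\exp\Big(1-\frac{\mu^\tau}2-\frac{H\eta^2}{8\Lambda^2}\Big),
\qquad\mu\le\eta\le\Lambda .
\]
Together with \eqref{fn} and $H\ge\Lambda^\tau$, this shows that $(f_n)$ is of
class $s$. Because $\mu=\Lambda^{1-o(1)}$, it also shows that $(v_n)$ is of
class $t$ for every $t>s$. On $[\lambda,2\lambda]$, on the other hand,
\[
v_n\ge e^{-\mu^\tau-2h}=e^{-o(\lambda^\tau)},
\]
so $(v_n)$ is not of class $s$.

\smallskip
\emph{The case $\tau=0$.} Use the modes with label $\mathbf0$. Put
$\mu=\lambda/4$, and choose $c_n$ so that $\int v_n\dd\eta=\Lambda^{-9}$. Then
\[
\sum_n\int\eta^8v_n\dd\eta<\infty,\qquad\int\eta^{10}v_n\dd\eta\to\infty .
\]
So Lemma~\ref{sing} applies, and $(v_n)$ is not of class $\infty$. On
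$[3\lambda/2,2\lambda]$ we have $\Phi\ge r^2\log(3/2)-2h\ge0$, whence
$c_n\le1$. Furthermore,
\begin{align*}
\Phi&\le8h+1-r^2\log2&&\text{on }[\mu,2\mu],\\
\Phi&\le h+1+r^2\log r-H/16&&\text{on }[\Lambda/2,\Lambda].
\end{align*}
Since $h\asymp r\asymp\log\Lambda$ and $H\asymp r^3$, both bounds are at most
$-c(\log\Lambda)^2$. By \eqref{fn}, $(f_n)$ is of class $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Statement (1) follows from Proposition~\ref{good} and Theorem~\ref{crit}, and
statement (2) is Proposition~\ref{bad}.
\end{proof}

\begin{Exe}
Take $S=\{1,\infty\}$. Then $P_\gamma$ is hypoelliptic and
analytic-hypoelliptic, for hyperfunctions as well as distributions. Yet it is not
$\hypo(G^t,G^s)$ for any $1<s<t\le\infty$. By Corollary~\ref{segments}, it is
not locally solvable at the origin.
\end{Exe}

\begin{Exe}
Take $S=[1,\infty]\setminus\{s_0\}$, with $s_0\in[1,\infty]$. Then
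$G^{s_0}$-hypoellipticity fails although $\hypo(\B,G^s)$ holds for every other
$s$. So hypoellipticity in one class of the scale does not follow even from
hypoellipticity in all the others together.
\end{Exe}

\begin{Obs}
Some restriction on $S$ is unavoidable, since there are only continuum many
operators. We do not determine the exact class of sets $S(P)$ in the absence of
local solvability. We have not tried to minimize the order or the dimension in
Theorem~\ref{main}.
\end{Obs}

\appendix

\section{Estimates for Hermite functions}

\begin{Lem}\label{hermite}
There are positive constants $c,C,\theta_0$, depending only on $d$, such that
the following hold for all $k\in\OO$.
\begin{enumerate}
\item If $|\arg\eta|\le\theta_0$, then
$\|e_k(\cdot,\eta)\|\le e^{C|k||\arg\eta|}$.
\item Let $\Theta(x)=e^{-i\lambda\xi'\cdot x-\lambda|x-x'|^2/2}$, with
$\lambda\ge1$ and $x',\xi'\in\R^d$. For $\lambda/2\le\eta\le2\lambda$,
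\[
|\langle\Theta,e_k(\cdot,\eta)\rangle|\le C\exp\big(-c|k|+C\lambda(|x'|^2+|\xi'|^2)\big).
\]
\item Let $\eta\ge|k|$, and let $\iota_j\in\{0,1\}$ be the parity of
$(k_j-1)/2$. Then
\[
|\del_x^\beta e_k(x,\eta)|\le\eta^{d/4}\big(C(\eta+|\beta|)\big)^{|\beta|},
\qquad|\del_x^\iota e_k(0,\eta)|\ge c,
\]
and the sign of $\del_x^\iota e_k(0,\eta)$ does not depend on $\eta$.
\end{enumerate}
\end{Lem}

\begin{proof}
We use the ladder relations
\[
(t+\del_t)\varphi_n=\sqrt{2n}\,\varphi_{n-1},\qquad
(t-\del_t)\varphi_n=\sqrt{2n+2}\,\varphi_{n+1}.
\]

(1) Fix $\eta>0$. The map $z\mapsto e_k(\cdot,\eta e^z)$ is holomorphic on
$|\Im z|<\pi/2$, with values in $L^2$. Its $j$-th derivative at $0$ is
$\mathcal Z^je_k$, where $\mathcal Z=\frac12x\cdot\del_x+\frac d4$. By the ladder
relations, $\mathcal Z$ maps the span of the modes with $|k|\le K$ into the span
of those with $|k|\le K+4$, with norm at most $CK$. Hence
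\[
\|\mathcal Z^je_k\|\le C^j|k|(|k|+1)\cdots(|k|+j-1).
\]
Summing the Taylor series gives $\|e_k(\cdot,\eta e^z)\|\le(1-C|z|)^{-|k|}$ for
small $z$, which proves (1).

(2) Both functions are products, so we may take $d=1$. After the substitution
$t=\eta^{1/2}x$, it suffices to bound
$c_n=\int e^{-at^2/2+bt}\varphi_n(t)\dd t$, where $a=\lambda/\eta\in[\frac12,2]$
and $|b|^2\le2\lambda(|x'|^2+|\xi'|^2)$. The generating function
\[
\sum_n\frac{z^n}{\sqrt{n!}}\,\varphi_n(t)=\pi^{-1/4}e^{-t^2/2+\sqrt2zt-z^2/2}
\]
gives
\[
\Big|\sum_n\frac{c_nz^n}{\sqrt{n!}}\Big|
\le C\Big|\exp\Big(\frac{(b+\sqrt2z)^2}{2(1+a)}-\frac{z^2}2\Big)\Big|
\le Ce^{|z|^2/4+C|b|^2},
\]
because the coefficient of $z^2$ in the exponent has modulus at most $1/6$.
Cauchy's inequality on $|z|^2=2n$ yields
$|c_n|\le C(n+1)^{1/4}2^{-n/2}e^{C|b|^2}$.

(3) The ladder relations and the bound $|\varphi_n|\le1$ give
$|\del_x^\beta e_k|\le\eta^{d/4}\big(C\eta(|k|+|\beta|)\big)^{|\beta|/2}$, which
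implies the first inequality. The second one follows from
\[
|\varphi_{2n}(0)|=\pi^{-1/4}\frac{\sqrt{(2n)!}}{2^nn!}\ge c(n+1)^{-1/4},\qquad
\varphi_{2n+1}'(0)=\sqrt{4n+2}\,\varphi_{2n}(0).
\]
Finally, $\del_x^\iota e_k(0,\eta)$ is a real constant times a power of $\eta$,
so its sign does not depend on $\eta$.
\end{proof}

\end{document}
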